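# SHARP THRESHOLDS FOR THE ORACLE PROPERTY OF BRIDGE ESTIMATORS IN HIGH-DIMENSIONAL REGRESSION

Claude

*Autonomous unpublished manuscript*

We determine when the global minimizer of least squares with an $\ell_\gamma$ penalty, $0<\gamma<1$, has the oracle property. For fixed designs of any dimension that satisfy a restricted eigenvalue condition, we give necessary conditions and sufficient conditions that agree except on their boundary. For Gaussian designs we do the same with no assumption beyond $k+\log p=o(n)$, where $k$ of the $p$ coefficients are nonzero. The errors need only have a finite variance. The Gaussian result contains an exact sample size threshold. For coefficients of equal magnitude it is $n=C_\gamma k\log(p/n)$, where $C_\gamma=2a^a(1-a)^{2-a}$ and $a=2(1-\gamma)/(2-\gamma)$. We show that this is also the phase transition of noiseless $\ell_\gamma$ minimization. These results extend the oracle theorem of Huang, Horowitz and Ma [*Ann. Statist.* **36** (2008) 587–613] and supply its converse.

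**1. Introduction.** Our setting is the linear model
$$Y_i=x_i'\beta_0+\varepsilon_i,\qquad i=1,\dots,n,$$
with $p_n$ covariates, of which $k_n\ge1$ have nonzero coefficients and $m_n=p_n-k_n\ge 1$ do not. Fix $0<\gamma<1$. A bridge estimator $\widehat\beta_n$ [Frank and Friedman (1993)] is a global minimizer of
$$\sum_{i=1}^n(Y_i-x_i'\beta)^2+\lambda_n\sum_{j=1}^{p_n}|\beta_j|^\gamma.\tag{1}$$
It has the oracle property [Fan and Li (2001)] if it finds the nonzero coefficients and estimates them as least squares would in the true submodel.

Knight and Fu (2000) treated a fixed number of covariates. Huang, Horowitz and Ma (2008), referred to below as HHM, proved the oracle property with $p_n\to\infty$. Their conditions force $k_np_n^{2-\gamma}=o(n^{1-\gamma})$. For $p_n>n$ they turned to a marginal estimator and a partial orthogonality condition.

It has since become clear that $p_n>n$ is not itself an obstacle. Zhang and Zhang (2012) obtained error, sparsity and selection results for global minimizers under a class of concave penalties that includes the bridge. They introduced null consistency, the requirement that pure noise be fitted by the zero vector. She (2016) proved oracle inequalities for general thresholding penalties, and Li et al. (2019) proved error bounds under an $\ell_\gamma$ restricted eigenvalue condition. Zhang (2010) and Feng and Zhang (2019) studied selection by local solutions for penalties with a finite slope at zero. For the bridge estimator, these works give sufficient conditions. They do not locate the point at which the oracle property fails.

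A related question concerns noiseless $\ell_\gamma$ minimization with Gaussian covariates. For $\gamma=1$ and $k_n=o(n)$, the critical sample size is $2k_n\log(p_n/n)$ [Donoho and Tanner (2009)]. For $\gamma<1$, Chartrand and Staneva (2008) and Foucart et al. (2010) found the order of the sample size needed to recover all sparse vectors. Stojnic (2013) gave one-sided bounds, and Wang, Xu and Tang (2011) found sharp thresholds in the limit $n/p_n\to1$. Zheng et al. (2017) studied the proportional regime by the nonrigorous replica method. To our knowledge, no exact threshold has been proved for $\gamma<1$ when $p_n\gg n$.

We show that the oracle property can fail for three reasons, and we locate each failure. The penalty may be too large, so that it biases the estimates. It may be too small, so that noise enters the model. Finally, the sample may be so small that another coefficient vector gives the same fit at a lower penalty. The exact location of the third failure is the main contribution.

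Section 2 treats fixed designs and Section 3 treats Gaussian designs. Section 4 gives numerical values of the threshold, and Section 5 describes what remains open. All proofs are in Section 6.

**2. The oracle property under a fixed design.** We often omit the subscript $n$. Write $\beta_0=(\beta_{10}',0')'$, where the $k$ components of $\beta_{10}$ are nonzero and may depend on $n$. Partition other vectors, and the design matrix $X=(X_1,X_2)$, in the same way. Let $\|\cdot\|$ be the Euclidean norm and $\|u\|_\gamma^\gamma=\sum_j|u_j|^\gamma$. Every column of $X$ has norm $n^{1/2}$. Let $\rho_{1n}$ be the smallest eigenvalue of $X'X/n$, and let $\tau_{1n}$ and $\tau_{2n}$ be the extreme eigenvalues of $\Sigma_{1n}=X_1'X_1/n$.

Let $\beta^o=(X_1'X_1)^{-1}X_1'Y$. We say that $\widehat\beta_n$ has the *oracle property* if
$$P\{\operatorname{supp}\widehat\beta_n=\operatorname{supp}\beta_0\}\to1\quad\text{and}\quad\|X_1(\widehat\beta_{1n}-\beta^o)\|\to_P0.\tag{2}$$
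Let $\sigma^2$ be the error variance and $s_n^2=\sigma^2\alpha'\Sigma_{1n}^{-1}\alpha$. The second part of (2) says that $n^{1/2}s_n^{-1}\alpha'(\widehat\beta_{1n}-\beta^o)\to_P0$ uniformly over $\alpha\ne0$, with the supremum taken before the probability limit. This is the expansion in Theorem 2 of HHM. When the largest leverage of $X_1$ tends to zero, it gives $n^{1/2}s_n^{-1}\alpha_n'(\widehat\beta_{1n}-\beta_{10})\to_DN(0,1)$ by the Lindeberg–Feller theorem. If (1) has several minimizers, the results apply to any choice among them.

Define
$$a=\frac{2(1-\gamma)}{2-\gamma},\qquad c_\gamma=a^{1-\gamma}(2-a),$$
$$t_n=\frac1\sigma\Big(\frac{\lambda_n}{c_\gamma n^{\gamma/2}}\Big)^{1/(2-\gamma)},\qquad B_n=\frac{\lambda_n}{\sigma n^{1/2}}\Big(\sum_{j\le k}|\beta_{0j}|^{2\gamma-2}\Big)^{1/2}.$$
In a univariate regression, the bridge estimate vanishes when the absolute $z$-statistic is below $t_n$. The quantity $B_n$ measures the bias in units of standard error.

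Let $\Pi$ be the projection onto the column space of $X_1$. Put $\xi=\varepsilon/\sigma$ and $\widetilde Z=n^{-1/2}(I-\Pi)X_2$, and define
$$T_n=\sup_{u:\,\widetilde Zu\ne0}\frac{\xi'\widetilde Zu}{\|\widetilde Zu\|^a\|u\|_\gamma^{1-a}},$$
with $T_n=0$ if $\widetilde Z=0$. By Lemma 1 below, $T_n$ is the smallest value of $t_n$ at which null consistency holds for the design $\widetilde Z$. It does not involve $\lambda_n$ or the values of the nonzero coefficients. For $\omega>0$, let
$$\phi_n(\omega)=\inf\Big\{\frac{\|Xh\|}{n^{1/2}\|h_1\|}:h_1\ne0,\ \omega\|h_2\|_\gamma^\gamma\le\|h_1\|_\gamma^\gamma\Big\}.$$

We use the following conditions.

(A1) The errors are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$. Their distribution does not depend on $n$.

(A2) For some constants $\tau_1,\tau_2>0$, (a) $\tau_{1n}\ge\tau_1$; (b) $\tau_{2n}\le\tau_2$.

(A3) $t_n\to\infty$.

(A4) $\liminf_n\phi_n(\omega)>0$ for every $\omega>0$.

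Condition (A4) is an $\ell_\gamma$ restricted eigenvalue condition. It holds if $\rho_{1n}$ is bounded away from zero, but it also permits $p\gg n$. Indeed, Hölder's inequality gives $\|h\|_1\le(1+1/\omega)^{1/(2-\gamma)}k^{1/2}\|h\|$ on the cone defining $\phi_n(\omega)$. So (A4) follows from a bound of the form $n^{-1/2}\|Xh\|\ge c\|h\|-o(k^{-1/2})\|h\|_1$. Such a bound holds for well-conditioned correlated Gaussian designs when $k\log p=o(n)$ [Raskutti, Wainwright and Yu (2010)].

THEOREM 1 (Characterization). *Assume* (A1) *to* (A4).

(i) *If $B_n\to0$ and $P\{T_n\le(1-\delta)t_n\}\to1$ for some $\delta>0$, then the oracle property holds.*

(ii) *If the oracle property holds, then $B_n\to0$ and $P\{T_n\le(1+\delta)t_n\}\to1$ for every $\delta>0$.*

Since $\|\widetilde Zu\|\le\|u\|_1\le\|u\|_\gamma$, the variable $T_n$ is a 1-Lipschitz function of $\xi$. For normal errors its variance is therefore at most one. The conditions on $T_n$ then become $\limsup ET_n/t_n<1$ and $\limsup ET_n/t_n\le1$, respectively.

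The next theorem gives an explicit penalty level under a weaker design condition. Let $D_j(h)=|\beta_{0j}+h_j|^\gamma-|\beta_{0j}|^\gamma$, and let superscripts $\pm$ denote positive and negative parts. Define
$$\mathcal C(\omega)=\Big\{h:\omega\sum_jD_j(h)^+\le\sum_jD_j(h)^-\Big\},\qquad\psi_n(\omega)=\inf_{0\ne h\in\mathcal C(\omega)}\frac{\|Xh\|}{n^{1/2}\|h_1\|}.$$
Thus $\mathcal C(1)$ consists of the perturbations of $\beta_0$ that do not increase the penalty. We have $1\ge\psi_n(\omega)\ge\phi_n(\omega)\ge\rho_{1n}^{1/2}$.

(A5) Either (a) $m_n/t_n^2\to0$, or (b) for some $\sigma_*$, $Ee^{s\varepsilon_1}\le e^{\sigma_*^2s^2/2}$ for all $s$, and $\limsup 2\sigma_*^2\log m_n/(\sigma^2t_n^2)<1$.

THEOREM 2 (Universal penalty level). *Assume* (A1), (A2)(a), (A3) *and* (A5). *Suppose that $B_n/\{t_n\psi_n(\omega)\}\to0$ for some $\omega\in(0,1)$. Then, with probability tending to one,*
$$\operatorname{sgn}\widehat\beta_n=\operatorname{sgn}\beta_0\quad\text{and}\quad\|X_1(\widehat\beta_{1n}-\beta^o)\|\le2\sigma\tau_1^{-1/2}B_n.$$
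*In particular, the oracle property holds if also $B_n\to0$.*

Theorem 2 contains the oracle theorem of HHM. Their conditions imply $B_n\to0$ and $t_n\rho_{1n}/p_n^{1/2}\to\infty$, and hence (A3), (A5)(a) and $t_n\psi_n(\omega)\to\infty$. With normal errors, (A5)(b) only asks that $t_n$ exceed $(2\log m_n)^{1/2}$ by a fixed factor, however close that factor is to one and whatever the correlations among the covariates. Theorem 3 shows that the constant 2 cannot be lowered. The freedom to take $\omega$ close to one is what yields the exact sample size below.

**3. The oracle property under a Gaussian design.** We now remove all eigenvalue assumptions and consider standardized Gaussian covariates.

(B1) The columns of $X$ are independent, uniform on the sphere of radius $n^{1/2}$, and independent of the errors.

(B2) $k_n+\log p_n=o(n)$.

The required sample size depends on the relative magnitudes of the coefficients. For $w\in\mathbb R^k$ with $0\le w_j\le|\beta_{0j}|$, put
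$$G(w)=\sum_{j\le k}\{|\beta_{0j}|^\gamma-(|\beta_{0j}|-w_j)^\gamma\},\qquad k_n^*=\max_{w\ne0}\Big\{\frac{G(w)}{\|w\|^\gamma}\Big\}^{2/(2-\gamma)}.$$
The maximum is attained because the ratio tends to zero as $w\to0$. The effective sparsity $k_n^*$ is unchanged when $\beta_0$ is rescaled. Hölder's inequality gives $1\le k_n^*\le k_n$, and $k_n^*=k_n$ when the nonzero coefficients have equal magnitudes. Let
$$C_\gamma=2a^a(1-a)^{2-a},\qquad\Delta_n=\frac{C_\gamma k_n^*\log(p_n/n)}{n}.$$

THEOREM 3 (Exact thresholds). *Assume* (A1), (B1) *and* (B2). *The oracle property holds if*
$$t_n\to\infty,\qquad B_n\to0,\qquad\limsup\frac{2\log m_n}{t_n^2}<1,\qquad\limsup\Delta_n<1.\tag{3}$$
*Conversely, the oracle property implies* (3) *with both strict inequalities replaced by $\le$.*

No assumption is made on the signal strength, on the penalty parameter or on the tails of the errors. If $\limsup\Delta_n>1$, no choice of $\lambda_n$ gives the oracle property, however strong the signal. The same threshold governs the noiseless problem.

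THEOREM 4 (Noiseless phase transition). *Assume* (B1) *and* (B2), *and consider minimizing $\|\beta\|_\gamma$ subject to $X\beta=X\beta_0$. If $\limsup\Delta_n<1$, then $\beta_0$ is the unique solution with probability tending to one. If $\liminf\Delta_n>1$, then $\beta_0$ is not a solution with probability tending to one.*

For the coefficients considered by HHM, Theorem 3 reduces to a single rate condition.

COROLLARY 1. *Assume* (A1), (B1) *and* (B2), *and suppose that the nonzero coefficients are bounded away from zero and infinity in absolute value. Some sequence $\lambda_n$ gives the oracle property if and only if*
$$k_n(\log2m_n)^{2-\gamma}=o(n^{1-\gamma}).\tag{4}$$

Thus the factor $p_n$ in the growth condition of HHM can be replaced by its logarithm, and by nothing smaller.

**4. Numerical values of the threshold.** The following values are computed from the formula for $C_\gamma$.

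| $\gamma$ | 0.10 | 0.25 | 0.50 | 0.75 | 0.90 | $\uparrow1$ |
|---|---|---|---|---|---|---|
| $C_\gamma$ | 0.086 | 0.190 | 0.353 | 0.612 | 1.019 | 2 |

We have $C_\gamma\sim\gamma$ as $\gamma\downarrow0$, and the limit at $\gamma=1$ is the constant of Donoho and Tanner (2009). For coefficients of equal magnitude, $\ell_{1/2}$ minimization asymptotically needs about 18% of the observations needed by $\ell_1$ minimization.

**5. Concluding remarks.** Theorems 1 and 3 characterize the oracle property apart from the boundary cases in which one of the limiting ratios equals one. We do not decide those cases. Theorems 3 and 4 also leave open the regimes in which $k_n$ or $\log p_n$ is proportional to $n$, and the constant $C_\gamma$ is specific to uncorrelated covariates. The necessity statements concern both parts of (2); by Theorem 2, selection alone can succeed when $B_n\not\to0$. Finally, our results concern the global minimizer of (1) and say nothing about the cost of computing it.

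**6. Proofs.** We abbreviate "with probability tending to one" to w.h.p. Put $A=n^{-1/2}X=(W,Z)$, with unit columns $A_j$. Rescale the coefficients by $n^{1/2}/\sigma$, and write $\theta$, $\widehat\theta$ and $\theta^o$ for the rescaled versions of $\beta_0$, $\widehat\beta_n$ and $((\beta^o)',0')'$. Then $\widehat\theta$ minimizes
$$L(b)=\|A\theta+\xi-Ab\|^2+\mu\|b\|_\gamma^\gamma,\qquad\mu=c_\gamma t^{2-\gamma},$$
and $B=\mu(\sum_{j\le k}|\theta_j|^{2\gamma-2})^{1/2}$. From now on $D_j$, $\mathcal C(\omega)$ and $G$ are defined with $\theta$ in place of $\beta_0$. This does not change $\psi_n$ or $k^*$.

Let $e=(I-\Pi)\xi$. We write a perturbation as $h=(h_1',u')'$ and put $D_j^o(h)=|\theta_j^o+h_j|^\gamma-|\theta_j^o|^\gamma$. Then
$$L(\theta^o+h)-L(\theta^o)=\|Ah\|^2-2\xi'\widetilde Zu+\mu\|u\|_\gamma^\gamma+\mu\sum_{j\le k}D_j^o(h).\tag{5}$$
Also $\|\widetilde Zu\|=\|(I-\Pi)Ah\|\le\|Ah\|$.

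Part (ii) of the first lemma is essentially in Knight and Fu (2000).

LEMMA 1. (i) *For $r,\ell,x>0$,*
$$2xr^a\ell^{1-a}\le r^2+c_\gamma x^{2-\gamma}\ell^\gamma,$$
*with equality when $r^2=(ax)^{2-\gamma}\ell^\gamma$. In particular, $2x|y|-y^2\le c_\gamma x^{2-\gamma}|y|^\gamma$ for all $y$, and $c_\gamma\ge1$.*

(ii) *If $\widehat\theta_j=0$, then $|A_j'(A\theta+\xi-A\widehat\theta)|\le t$. If $\widehat\theta_j\ne0$, then $|\widehat\theta_j|\ge at$, and so $\mu|\widehat\theta_j|^\gamma\ge a^\gamma t^2$.*

(iii) *For $x\ne0$, $\big||x+y|^\gamma-|x|^\gamma\big|\le\min\{|y|^\gamma,|x|^{\gamma-1}|y|\}$.*

PROOF. Part (i) is the arithmetic–geometric mean inequality with weights $a/2$ and $1/(2-\gamma)$. We have used $(1-\gamma)c_\gamma=a^{2-\gamma}$.

For (ii), $\widehat\theta_j$ minimizes $y^2-2zy+\mu|y|^\gamma$, where $z=\widehat\theta_j+A_j'(A\theta+\xi-A\widehat\theta)$. If zero is a minimizer, comparison with $y=\pm at$ gives $|z|\le t$. At a nonzero minimizer the derivative vanishes, so the minimum value is $-y^2+(1-\gamma)\mu|y|^\gamma$. This is at most zero, whence $|y|\ge at$.

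Part (iii) follows from subadditivity and from $|s^\gamma-1|\le|s-1|$ for $s\ge0$. $\square$

LEMMA 2. *Assume* (A1), (A2)(a), (A3) *and $B=o(t)$. Let $R_j=\theta_j^o/\theta_j$ for $j\le k$. Then $\sum_j(R_j-1)^2=O_P(B^2/t^2)$, and the following hold w.h.p.*

(i) *For all $h$, $\mu\sum_{j\le k}|D_j^o(h)|\le2B\|h_1\|$.*

(ii) *If $\widehat\theta_2=0$, then $\operatorname{sgn}\widehat\theta=\operatorname{sgn}\theta$, $\|A(\widehat\theta-\theta^o)\|\le2B\tau_1^{-1/2}$ and $L(\widehat\theta)\ge L(\theta^o)-B^2/\tau_1$.*

PROOF. Since $|\theta_j|^{\gamma-1}\le B/\mu$, we have $\min_{j\le k}|\theta_j|\ge t(t/B)^{1/(1-\gamma)}\gg t$. So for large $n$,
$$\sum_{j\le k}\theta_j^{-2}\le(B/\mu)^2\le(B/t)^2.$$
Each $\theta_j^o$ has mean $\theta_j$ and variance at most $1/\tau_1$. This proves the first claim, and shows that w.h.p. all $R_j$ lie in $[1/2,2]$. On this event, (i) follows from Lemma 1(iii) and the Cauchy–Schwarz inequality.

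If $\widehat\theta_2=0$, put $h=\widehat\theta-\theta^o$. By (5) and (i),
$$0\ge L(\widehat\theta)-L(\theta^o)\ge\|Ah\|^2-2B\tau_1^{-1/2}\|Ah\|.$$
This gives both inequalities in (ii). It also gives $\|h_1\|\le2B/\tau_1=o(t)$, so the signs are correct. $\square$

LEMMA 3. *Under* (A1) *to* (A3), *the oracle property implies $B\to0$.*

PROOF. Let $h=\widehat\theta-\theta^o$. When the support is correct, stationarity in the first $k$ coordinates gives
$$\gamma\mu\Big(\sum_{j\le k}|\widehat\theta_j|^{2\gamma-2}\Big)^{1/2}=2\|W'Wh_1\|\le2\tau_2^{1/2}\|Wh_1\|=o_P(1).\tag{6}$$
Also $\|h_1\|=o_P(1)$. Take the index $j\le k$ that minimizes $|\theta_j|$. Then $\widehat\theta_j-\theta_j=O_P(1)$, while $|\widehat\theta_j|\ge at$ w.h.p. Hence $\min_{j\le k}|\theta_j|\to\infty$.

By Chebyshev's inequality, $P\{|\theta_j^o-\theta_j|>|\theta_j|/2\}\to0$ uniformly in $j\le k$. By Markov's inequality, w.h.p. the indices at which this event fails carry at least half of $\sum_{j\le k}|\theta_j|^{2\gamma-2}$. At these indices $|\widehat\theta_j|\le2|\theta_j|$ w.h.p. Thus the left side of (6) is at least $\gamma B/\sqrt8$ w.h.p. $\square$

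PROOF OF THEOREM 1. In both parts $B\to0$; in part (ii) this follows from Lemma 3. We work on the event of Lemma 2. For all $h$ and $\omega>0$,
$$\mu\sum_{j\le k}|D_j^o(h)|\le\omega\mu\|u\|_\gamma^\gamma+2B\|Ah\|/\phi_n(\omega).\tag{7}$$
This follows from Lemma 1(iii) if $\|h_1\|_\gamma^\gamma<\omega\|u\|_\gamma^\gamma$. Otherwise it follows from Lemma 2(i) and the definition of $\phi_n$.

(i) We may assume $\delta<1$. If $T_n\le(1-\delta)t$, Lemma 1(i) gives
$$2\xi'\widetilde Zu\le(1-\delta)(\|\widetilde Zu\|^2+\mu\|u\|_\gamma^\gamma).$$
Take $h=\widehat\theta-\theta^o$. By (5), and by (7) with $\omega=\delta/2$,
$$\delta\|Ah\|^2+\tfrac12\delta\mu\|u\|_\gamma^\gamma\le2B\|Ah\|/\phi_n(\delta/2).$$
Hence $\|Ah\|=O(B)$ and $\mu\|u\|_\gamma^\gamma=O(B^2)$. Lemma 1(ii) forces $u=0$, and Lemma 2(ii) completes the proof.

(ii) Suppose that $\widehat\theta_2=0$ and $T_n>(1+\delta)t$. Choose $u$ with $\xi'\widetilde Zu>(1+\delta)tr^a\ell^{1-a}$, where $r=\|\widetilde Zu\|>0$ and $\ell=\|u\|_\gamma$. Rescale $u$ so that $r^2=(at)^{2-\gamma}\ell^\gamma$. Then $2\xi'\widetilde Zu>(1+\delta)(r^2+\mu\ell^\gamma)$, and $r\ge at$ because $r\le\ell$.

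Set $h_1=-(W'W)^{-1}W'Zu$, so that $Ah=\widetilde Zu$. By (5), and by (7) with $\omega=\delta$,
$$L(\theta^o+h)-L(\theta^o)\le-\delta r^2+2Br/\phi_n(\delta)\le-\delta a^2t^2/2$$
for large $n$. This contradicts $L(\widehat\theta)\ge L(\theta^o)-B^2/\tau_1$. Since $\widehat\theta_2=0$ w.h.p., we conclude that $T_n\le(1+\delta)t$ w.h.p. $\square$

For a set $J$ of columns of $\widetilde Z$, let $\Pi_J$ be the projection onto their span. Let $\mathcal E(x)$ be the event that $\|\Pi_J\xi\|^2\le x^2|J|$ for all $J$. The next proof uses the known equivalence of the hard thresholding and $\ell_0$ penalties [Soubies, Blanc-Féraud and Aubert (2015), She (2016)].

LEMMA 4. (i) *Let $0<\nu<1$. On $\mathcal E(\nu t)$, for all $u$,*
$$2\xi'\widetilde Zu\le\nu\|\widetilde Zu\|^2+\nu\sum_j\min\{t^2,\mu|u_j|^\gamma\}.$$

(ii) *Under* (A1), (A3) *and* (A5), *there is $\nu<1$ such that $P\{\mathcal E(\nu t)\}\to1$, uniformly over designs.*

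PROOF. (i) Let $H_x(y)=x^2-\{(x-|y|)^+\}^2$, and consider
$$Q(u)=\|\xi-\widetilde Zu\|^2+\sum_jH_x(u_j).$$
The columns of $\widetilde Z$ have norm at most one. So $Q$ is concave in each coordinate on $[0,x]$ and on $[-x,0]$. We can therefore move every coordinate lying in $(-x,x)$ to one of $-x,0,x$ without increasing $Q$. If $J$ is the support of the resulting vector, then on $\mathcal E(x)$,
$$Q(u)\ge\|\xi\|^2-\|\Pi_J\xi\|^2+x^2|J|\ge\|\xi\|^2.$$
Apply this with $x=\nu t$ to the vector $\nu u$. The claim follows because $H_{\nu t}(\nu y)=\nu^2H_t(y)$ and, by Lemma 1(i), $H_t(y)\le\min\{t^2,\mu|y|^\gamma\}$.

(ii) Under (A5)(a), Markov's inequality for the projection onto all columns gives $P\{\mathcal E(x)^c\}\le m/x^2$.

Under (A5)(b), put $\varsigma=\sigma_*^2/\sigma^2$ and let $g$ be an independent standard normal vector. For $0<y<1$,
$$Ee^{y\|\Pi_J\xi\|^2/(2\varsigma)}=Ee^{(y/\varsigma)^{1/2}g'\Pi_J\xi}\le Ee^{y\|\Pi_Jg\|^2/2}\le(1-y)^{-|J|/2}.$$
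A union bound gives
$$P\{\mathcal E(\nu t)^c\}\le\sum_{s\ge1}\big\{m(1-y)^{-1/2}e^{-y\nu^2t^2/(2\varsigma)}\big\}^s.$$
This tends to zero when $y$ and $\nu$ are close enough to one. $\square$

PROOF OF THEOREM 2. Write $\psi=\psi_n(\omega)$. Since $\psi\le1$, Lemma 2 applies. Work on its event and on $\mathcal E(\nu t)$. Put $\eta=1-\nu$ and $h=\widehat\theta-\theta^o$, and index $u$ by $j>k$. By (5) and Lemma 4(i),
$$\eta\|Ah\|^2+\sum_{j>k}\big[\mu|u_j|^\gamma-\nu\min\{t^2,\mu|u_j|^\gamma\}\big]+\mu\sum_{j\le k}D_j^o(h)\le0.\tag{8}$$
In particular,
$$\eta\|Ah\|^2+\eta\mu\|u\|_\gamma^\gamma\le2B\|h_1\|.\tag{9}$$

We now modify $h$ slightly so that it lies in $\mathcal C(\omega)$. Choose $\epsilon\in(0,1)$ with $(1-\epsilon)/(1+\epsilon)\ge\omega$, and let $J=\{j>k:\mu|u_j|^\gamma\ge t^2/\epsilon\}$. Define $\bar h_j=h_j/R_j$ for $j\le k$, $\bar h_j=u_j$ for $j\in J$, and $\bar h_j=0$ otherwise.

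For $j\le k$ we have $D_j^o(h)=R_j^\gamma D_j(\bar h)$, and w.h.p. $\max_j|R_j^\gamma-1|\le\epsilon$. Each bracket in (8) is nonnegative, and it is at least $(1-\epsilon)\mu|u_j|^\gamma$ when $j\in J$. Hence
$$(1-\epsilon)\sum_jD_j(\bar h)^+\le(1+\epsilon)\sum_jD_j(\bar h)^-.$$
So $\bar h\in\mathcal C(\omega)$, and $\|A\bar h\|\ge\psi\|\bar h_1\|\ge\psi\|h_1\|/2$.

The discarded coordinates satisfy $|u_j|\le\epsilon^{-1/\gamma}t$. By Lemma 2 and (9),
$$\|A(h-\bar h)\|\le\|h-\bar h\|_1\le\Big\{\sum_{j\le k}(R_j-1)^2\Big\}^{1/2}\|\bar h_1\|+(\epsilon^{-1/\gamma}t)^{1-\gamma}\|u\|_\gamma^\gamma\le O_P(B/t)\|h_1\|.$$
Since $B/t=o(\psi)$, w.h.p. $\|Ah\|\ge\psi\|h_1\|/4$. Substitution in (9) gives $\|Ah\|\le8B/(\eta\psi)$, and then
$$\mu\|u\|_\gamma^\gamma\le64B^2/(\eta\psi)^2=o(t^2).$$
Thus $u=0$ by Lemma 1(ii), and Lemma 2(ii) completes the proof. $\square$

The preceding arguments also apply to a random design independent of the errors, provided the bounds on $\tau_{1n}$, $\tau_{2n}$ and $\psi_n$ hold w.h.p. One restricts to that event and takes moments conditionally on the design. Note also that the proof of Theorem 2 uses (A5) only through $P\{\mathcal E(\nu t)\}\to1$.

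We turn to Gaussian designs, for which we need three standard facts. Write $A_j=g_j/\|g_j\|$, where the $g_j$ are standard normal vectors.

(F1) If the number of columns is $e^{o(n)}$, then $\max_j|n^{-1/2}\|g_j\|-1|\to_P0$. For $s\le N$, the singular values of an $N\times s$ standard normal matrix lie within $s^{1/2}+y$ of $N^{1/2}$ with probability at least $1-2e^{-y^2/2}$ [Davidson and Szarek (2001)]. In particular, (B1) and (B2) imply $\tau_{1n},\tau_{2n}\to_P1$.

(F2) For a fixed unit vector $v$ and $0<y<1$, $E\exp\{yn(v'A_j)^2/2\}\le(1-y)^{-1/2}$. This holds because the even moments of $n^{1/2}v'A_j$ are at most those of $N(0,1)$.

(F3) Let $N\to\infty$, $\log N=o(n)$ and $0<\epsilon<1$. Then w.h.p. the largest of $N$ independent copies of $|v'A_j|$ exceeds $x=(1-\epsilon)(2n^{-1}\log N)^{1/2}$. Indeed,
$$P\{|v'A_j|>x\}\ge P\{\chi^2_{n-1}\le n\}\,P\{\chi_1^2>nx^2/(1-x^2)\}=N^{-(1-\epsilon)^2+o(1)}.$$

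In the next two lemmas, $Z$ has $m$ independent columns uniform on the unit sphere, and $\Lambda=\log(m/n)$ satisfies $\Lambda\to\infty$ and $\Lambda=o(n)$. Put
$$\zeta=(2\Lambda/n)^{1/2},\qquad d=\gamma c_\gamma/2=(1-a)a^{1-\gamma}<1,\qquad\kappa=d\zeta^{2-\gamma}.$$
Since $C_\gamma=2d^{2/(2-\gamma)}$,
$$\kappa(k^*)^{1-\gamma/2}=(C_\gamma k^*\Lambda/n)^{1-\gamma/2}.\tag{10}$$

Together, the two lemmas show that the least penalty needed to represent a unit vector by the columns of $Z$ is $\{1+o_P(1)\}/\kappa$. Bounds of this kind, without the sharp constant, are known as quotient properties [Wojtaszczyk (2010), Saab and Yılmaz (2010)]. The construction in Lemma 5 is a damped matching pursuit [Mallat and Zhang (1993)], similar to the encoder of Venkataramanan, Sarkar and Tatikonda (2014). Lemma 6 applies a union bound at every level of a hierarchy, as in the generalized random energy model [Derrida (1985)].

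LEMMA 5. *Let $v$ be a unit vector independent of $Z$, and let $\delta>0$. W.h.p. there is $u$ with $Zu=v$ and $\kappa\|u\|_\gamma^\gamma\le1+\delta$.*

PROOF. Fix a small $\epsilon>0$ and put $x=(1-\epsilon)\zeta$. Form $n$ disjoint groups of $\lfloor m/(2n)\rfloor$ columns, and reserve $2n$ further columns.

Start with the residual $r=v$ and visit the groups in turn. If the current group contains a column with $|A_j'r|\ge x\|r\|$, choose one such column, set $u_j=ax\|r\|\operatorname{sgn}(A_j'r)$, and replace $r$ by $r-u_jA_j$. Otherwise do nothing.

The residual is independent of the current group. By (F3), each step fails with conditional probability $o(1)$, uniformly over steps. So w.h.p. at least $n/2$ steps succeed. Each success multiplies $\|r\|^2$ by at most $q=1-a(2-a)x^2$. Since $1-q^{\gamma/2}\ge\gamma(1-q)/2$, the chosen coefficients satisfy
$$\sum_j|u_j|^\gamma\le\frac{(ax)^\gamma}{1-q^{\gamma/2}}\le\frac{x^{\gamma-2}}d=\frac{(1-\epsilon)^{\gamma-2}}\kappa.$$

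The final residual has $\|r\|^2\le q^{n/2}\le e^{-c\Lambda}$ for a constant $c>0$. By (F1), w.h.p. the reserved $n\times2n$ matrix has smallest singular value at least $1/3$. It therefore represents $r$ exactly by a vector $\bar u$ with $\|\bar u\|\le3\|r\|$. By Hölder's inequality,
$$\kappa\|\bar u\|_\gamma^\gamma\le\kappa(2n)^{1-\gamma/2}(3\|r\|)^\gamma=O(\Lambda^{1-\gamma/2}e^{-c\gamma\Lambda/2})\to0.$$
The vector $u+\bar u$ has the required properties if $\epsilon$ is small enough. $\square$

LEMMA 6. *Let $V$ be a subspace of dimension $o(n)$ independent of $Z$, and let $\delta>0$. W.h.p.*
$$\|v-Zu\|^\gamma+\kappa\|u\|_\gamma^\gamma\ge(1-\delta)\|v\|^\gamma\qquad\text{for all }v\in V,\ u\in\mathbb R^m.$$

PROOF. Condition on $V$. By homogeneity we may take $\|v\|=1$. We may also assume $\kappa\|u\|_\gamma^\gamma\le1$, that is, $\|u\|_\gamma^\gamma\le M\zeta^{\gamma-2}$ with $M=1/d$. Fix $\epsilon\in(0,1)$, choose $K\ge1$ with $2MK^{-\gamma}\le\epsilon$, and put $\epsilon'=\epsilon K^{-\gamma}$.

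*Step 1: the effect of one column.* Let $r\ne0$, let $A_j$ be a unit vector, and put $c=|A_j'r|/\|r\|$. We claim that for every real $y$,
$$\|r\|^\gamma-\|r-yA_j\|^\gamma\le(dc^{2-\gamma}+2c^2)|y|^\gamma.\tag{11}$$
By homogeneity take $\|r\|=1$. The left side is at most $|y|^\gamma$, which settles the case $c^2>1/2$. Otherwise put $z=2c|y|-y^2\le c^2$, so that $\|r-yA_j\|^2\ge1-z$. There is nothing to prove if $z\le0$. If $z>0$, Lemma 1(i) gives
$$1-(1-z)^{\gamma/2}\le\frac{\gamma z}{2(1-c^2)}\le dc^{2-\gamma}(1+2c^2)|y|^\gamma,$$
and (11) follows.

*Step 2: discretization.* Let $s_0=\lceil\zeta^{-2}\rceil$. Since $\log\binom m{s_0}\le n/2+o(n)$, fact (F1) with $y=(2n)^{1/2}$ shows that w.h.p. every submatrix of $s_0$ columns has operator norm at most 3. Split any vector $x$ into blocks of $s_0$ coordinates in decreasing order of magnitude. Each block after the first has Euclidean norm at most $s_0^{-1/2}$ times the $\ell_1$ norm of the preceding block. Hence
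$$\|Zx\|\le3(\|x\|+\zeta\|x\|_1).$$

For $0<\vartheta<1$, round each coordinate of $u$ toward zero to a multiple of $\vartheta\zeta$, and call the result $\bar u$. The difference $x=u-\bar u$ has $|x_j|\le\min\{\vartheta\zeta,|u_j|\}$. Therefore $\|x\|^2\le M\vartheta^{2-\gamma}$ and $\zeta\|x\|_1\le M\vartheta^{1-\gamma}$.

Let $\mathcal N$ be a $\vartheta$-net of the unit sphere of $V$ with $e^{o(n)}$ points, and let $\bar v\in\mathcal N$ be nearest to $v$. We can fix $\vartheta$, independently of $n$, so small that
$$\|v-Zu\|^\gamma\ge\|\bar v-Z\bar u\|^\gamma-\epsilon.\tag{12}$$

The vector $\bar u$ belongs to
$$\mathcal U=\Big\{\vartheta\zeta z:z\in\mathbb Z^m,\ \sum_j|z_j|^\gamma\le N\Big\},\qquad N=M\vartheta^{-\gamma}\zeta^{-2}=o(n).$$
An element of $\mathcal U$ has at most $N$ nonzero coordinates. Uniformly in $1\le s\le N$, the number of elements with exactly $s$ nonzero coordinates is at most
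$$\binom ms e^N\Big(\sum_{i\in\mathbb Z\setminus\{0\}}e^{-|i|^\gamma}\Big)^s\le e^{s\Lambda}(en/N)^Ne^{O(N)}=e^{s\Lambda+o(n)}.\tag{13}$$

*Step 3: a bound at every level.* Fix $(\bar v,\bar u)\in\mathcal N\times\mathcal U$. List the support of $\bar u$ as $j_1,\dots,j_s$ in decreasing order of magnitude, breaking ties by index. Put
$$r_0=\bar v,\qquad r_l=r_{l-1}-\bar u_{j_l}A_{j_l},\qquad c_l=|A_{j_l}'r_{l-1}|/\|r_{l-1}\|.$$
Almost surely none of these residuals is zero. The column $A_{j_l}$ is independent of the earlier columns in the list. Applying (F2) successively with $y=1/(1+\epsilon)$ gives
$$P\Big\{\sum_{l\le s}c_l^2>(1+\epsilon)s\zeta^2+\epsilon'\Big\}\le(1+1/\epsilon)^{s/2}e^{-s\Lambda-n\epsilon'/4}.$$
By (13), the sum of these probabilities over $\mathcal N\times\mathcal U$ tends to zero.

Keeping only the first $i$ listed coordinates of $\bar u$ produces another element of $\mathcal U$ with the same $c_1,\dots,c_i$. So w.h.p., simultaneously for all pairs $(\bar v,\bar u)$,
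$$\sum_{l\le i}c_l^2\le(1+\epsilon)i\zeta^2+\epsilon'\qquad\text{for every }i\le s.\tag{14}$$

*Step 4: summation.* Let $i_0$ be the number of coordinates of $\bar u$ whose magnitude exceeds $K\zeta$. Then $i_0\le MK^{-\gamma}\zeta^{-2}$. Since $\|r_l\|^2\ge(1-c_l^2)\|r_{l-1}\|^2$, (14) yields $\|r_{i_0}\|^2\ge1-2\epsilon$. Consequently
$$\|r_{i_0}\|^\gamma\ge1-2\epsilon.\tag{15}$$

For the other coordinates, define
$$b_l=\min\{|\bar u_{j_l}|,K\zeta\}^\gamma,\qquad F=\sum_lb_l\le\|u\|_\gamma^\gamma,\qquad Q=\sum_lb_lc_l^2.$$
The weights $b_l$ are nonincreasing. Summation by parts in (14) therefore gives
$$Q\le(1+\epsilon)\zeta^2F+\epsilon'(K\zeta)^\gamma=(1+\epsilon)\zeta^2F+\epsilon\zeta^\gamma.$$
In particular $Q\le(2M+1)\zeta^\gamma\to0$. By concavity,
$$c^{2-\gamma}\le(\gamma/2)\zeta^{2-\gamma}+(1-\gamma/2)\zeta^{-\gamma}c^2.$$
Summing (11) over $l>i_0$, we obtain
$$\|r_{i_0}\|^\gamma-\|r_s\|^\gamma\le\tfrac\gamma2\kappa F+d\big(1-\tfrac\gamma2\big)\zeta^{-\gamma}Q+2Q\le(1+\epsilon)\kappa F+\epsilon+o(1).$$
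Since $\kappa F\le\kappa\|u\|_\gamma^\gamma\le1$, the right side is at most $\kappa\|u\|_\gamma^\gamma+2\epsilon+o(1)$. Combining this with (12) and (15) gives
$$\|v-Zu\|^\gamma+\kappa\|u\|_\gamma^\gamma\ge1-5\epsilon-o(1),$$
uniformly in $u$ and $v$. As $\epsilon$ is arbitrary, the lemma follows. $\square$

LEMMA 7. *Assume* (B1), (B2) *and $\limsup\Delta_n<1$. There are $\omega\in(0,1)$ and $c>0$ such that $\psi_n(\omega)\ge c$ w.h.p.*

PROOF. Appending columns to $Z$ can only decrease $\psi_n(\omega)$. Append independent columns until $Z$ has $\lceil ne^{\Lambda_0}\rceil$ of them, where $\Lambda_0=\max\{\log(p/n),(n/k)^{1/2}\}$. Lemma 6 then applies with $\Lambda=\Lambda_0+o(1)$. Moreover,
$$C_\gamma k^*\Lambda_0/n\le\max\{\Delta_n,C_\gamma(k/n)^{1/2}\}.$$
By (10), we can choose $\omega<1$ with $\limsup\kappa(k^*)^{1-\gamma/2}<\omega$.

Let $h\in\mathcal C(\omega)$, and put $w_j=\min\{|h_j|,|\theta_j|\}$ for $j\le k$. Then
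$$\omega\|u\|_\gamma^\gamma\le\sum_jD_j(h)^-\le G(w)\le(k^*)^{1-\gamma/2}\|h_1\|^\gamma.$$
Apply Lemma 6 with $V$ the column space of $W$ and $v=-Wh_1$. Since $\tau_{1n}\to_P1$,
$$\|Ah\|^\gamma\ge\big\{1-o_P(1)-\kappa(k^*)^{1-\gamma/2}/\omega\big\}\|h_1\|^\gamma,$$
uniformly over $\mathcal C(\omega)$. The factor in braces is bounded away from zero w.h.p. $\square$

PROOF OF THEOREM 3. *Sufficiency.* By (F1), Lemma 7 and the proof of Theorem 2, it is enough to find $\nu<1$ with $P\{\mathcal E(\nu t)\}\to1$. The law of $A$ is invariant under rotations of $\mathbb R^n$. So the conditional probability of $\mathcal E(x)$ given $\xi$ depends only on $\|\xi\|$. We may thus replace $\xi$ by $\|\xi\|g/\|g\|$, where $g$ is an independent standard normal vector. By the law of large numbers, $\|\xi\|/\|g\|\to_P1$. Now apply Lemma 4(ii) to $g$ and enlarge $\nu$ slightly.

*Necessity.* By (2) and Lemma 1(ii),
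$$\max_{j>k}|A_j'e|\le t+o_P(1).$$
The vector $e$ is independent of $Z$. Also $\|e\|^2/n\to_P1$, because $E\|\Pi\xi\|^2=k=o(n)$. Thus $A_{k+1}'e\to_DN(0,1)$, which forces $t\to\infty$. Along any subsequence on which $m\to\infty$, (F3) gives $\limsup2\log m/t^2\le1$. Along a subsequence on which $m$ is bounded, this ratio tends to zero. Lemma 3 gives $B\to0$.

Suppose finally that $\Delta_n\ge1+\delta$ along a subsequence, to which we restrict attention. Since $k^*=o(n)$, we have $\log(p/n)\to\infty$ and $\Lambda=\log(m/n)\sim\log(p/n)$.

Let $w$ attain the maximum defining $k^*$. Put $f_j=\operatorname{sgn}(\theta_j)R_jw_j$ for $j\le k$. The vector $Wf$ is independent of $Z$. By Lemma 2 and (F1), its norm is $\{1+o_P(1)\}\|w\|$. By Lemma 5 and (10), there is a constant $\eta>0$ such that w.h.p. some $u$ satisfies
$$Zu=Wf,\qquad\|u\|_\gamma^\gamma\le(1-2\eta)(k^*)^{1-\gamma/2}\|w\|^\gamma=(1-2\eta)G(w).\tag{16}$$
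The perturbation $h=(-f',u')'$ has $Ah=0$, and
$$\sum_{j\le k}D_j^o(h)=-\sum_{j\le k}R_j^\gamma\{|\theta_j|^\gamma-(|\theta_j|-w_j)^\gamma\}=-\{1+o_P(1)\}G(w).$$
So w.h.p. $L(\theta^o+h)\le L(\theta^o)-\eta\mu G(w)$.

By $k^*\ge1$ and Lemma 1(iii), $\|w\|^\gamma\le G(w)\le(B/\mu)\|w\|$. Hence $\|w\|\to\infty$ and $\mu G(w)\to\infty$. But the oracle property and Lemma 2(ii) give $L(\widehat\theta)\ge L(\theta^o)-o(1)$ w.h.p. This contradicts the minimality of $L(\widehat\theta)$. $\square$

PROOF OF THEOREM 4. Suppose that $\limsup\Delta_n<1$. If $Ah=0$ and $\|\theta+h\|_\gamma\le\|\theta\|_\gamma$, then $h\in\mathcal C(1)\subset\mathcal C(\omega)$ for every $\omega<1$. Lemma 7 shows that w.h.p. the only such vector is $h=0$.

Suppose that $\liminf\Delta_n>1$. Let $w$ attain the maximum defining $k^*$, and put $f_j=\operatorname{sgn}(\theta_j)w_j$. As above, (F1), Lemma 5 and (10) give w.h.p. a vector $u$ satisfying (16). Then $h=(-f',u')'$ has $Ah=0$ and $\|\theta+h\|_\gamma^\gamma\le\|\theta\|_\gamma^\gamma-2\eta G(w)<\|\theta\|_\gamma^\gamma$. $\square$

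PROOF OF COROLLARY 1. Here $B_n^2\asymp kn^{\gamma-1}t_n^{2(2-\gamma)}$. By Theorem 3, the oracle property implies $B_n\to0$ and $t_n^2\ge\log2m$ for large $n$. This gives (4).

Conversely, under (4) choose $\lambda_n$ so that $t_n^2/\log2m\to\infty$ slowly enough that $B_n\to0$. Since $\Delta_n\le C_\gamma kn^{-1}\log2m\to0$, all the conditions in (3) hold. $\square$
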